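\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oA}{\overline{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mir}{Mir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
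\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{assumption}[equation]{Assumption}

\begin{document}

\title{A short proof of logarithmic mirror symmetry for toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mann and Reichelt proved that the big quantum cohomology of a weak Fano toric orbifold and its Landau-Ginzburg model define isomorphic logarithmic Frobenius manifolds. We give a short proof. Like theirs, it starts from the equality of the $I$- and $J$-functions. The analysis of the degeneration of the Landau-Ginzburg model is replaced by a count of generators and by the fact that flat endomorphisms of the quantum connection are scalars. We also recover the global $tt^*$-geometry attached to a crepant resolution.
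\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror symmetry for toric varieties was first proved by Givental \cite{Giv} as an equality between a hypergeometric series $I$ and a generating series $J$ of Gromov-Witten invariants. Coates, Corti, Iritani and Tseng \cite{CCIT1} extended this equality to toric stacks. Further work is needed to turn it into an isomorphism of geometric structures. Iritani \cite{Ir1} compared the two $\mathcal D$-modules away from the boundary of the K\"ahler moduli space. The boundary was included by Reichelt and Sevenheck \cite{RS} for weak Fano toric manifolds and by Douai and Mann \cite{DM} for weighted projective spaces. For weak Fano toric orbifolds, Mann and Reichelt \cite[Theorem 6.6]{MR} obtained an isomorphism of logarithmic Frobenius manifolds. A second approach, valid in much greater generality, is that of \cite{CCIT2}, continued in \cite{Ir3}. It works equivariantly over formal power series, compares the pairings through asymptotic expansions of oscillatory integrals, and treats convergence afterwards.

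In this paper we reprove the theorem of Mann and Reichelt under their hypotheses (Theorem \ref{thm:main}). They construct the whole $B$-model before comparing it with the $A$-model. This requires the theory of GKZ-systems and their rank, non-degeneracy of the potential near the limit point, an estimate of a characteristic variety, the classification of logarithmic extensions by filtrations, a study of the limit of the pairing, and the unfolding theorem of \cite{Rei}. Our proof of Theorem \ref{thm:main} uses none of these. It rests on two observations.

First, an upper bound suffices on the $B$-side. By Nakayama's lemma the logarithmic Brieskorn lattice is generated by $\dim H^*_{orb}(\cX)$ monomials. An explicit map sends them to a frame of the quantum connection, so the lattice is free and the map is an isomorphism. Nilpotence of the residues and the solution of the Birkhoff problem are then inherited from the $A$-side. Second, the pairing need not be computed. A flat endomorphism multiplies the unit by a function, for degree reasons, and taking the trace shows that this function is constant. Hence there is only one flat pairing up to scale.

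Apart from the foundations of the two models, we quote two results, both of which are also inputs in \cite{MR}: the presentation of orbifold cohomology from \cite{BCS} and the equality $I=J$. Several of our tools have earlier sources, although we prove what we need about them. The module $G$ and the map $\theta$ below are non-equivariant versions of constructions in \cite{Ir2,CCIT2}. The series $I_k$ are variants of the $\Gamma$-series of Borisov and Horja \cite{BH}, and the Newton filtration goes back to Kouchnirenko \cite{Kou}. Comparing two pairings by means of a flat endomorphism is a familiar device, used for instance in \cite{Ir4}. That an extension to $z=\infty$ is determined at the limit point is known from \cite{RS}, see also \cite[\S5]{CI}. The final induction is the uniqueness argument of Hertling and Manin \cite{HM}, in the logarithmic setting of \cite{Rei}.

Section \ref{sec:toric} fixes the toric notation. In Section \ref{sec:LG} we define the $B$-model, check that it is the one of \cite{MR}, and bound its number of generators. Section \ref{sec:QC} recalls the $A$-model, and Section \ref{sec:mirror} proves the mirror isomorphism. In Section \ref{sec:tt} we add Sabbah's purity theorem and deduce the result of \cite{MR} on global $tt^*$-geometry.

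\section{Toric preliminaries}\label{sec:toric}

Let $N\simeq\Z^d$, let $\Sigma$ be a complete simplicial projective fan in $N\otimes\mathbb R$, and choose non-zero lattice vectors $a_1,\dots,a_m$, one on each ray. These data define a toric orbifold $\cX$ with coarse moduli space $X$. Piecewise linear functions are always understood with respect to $\Sigma$. Let $\Psi_1,\dots,\Psi_m$ be the piecewise linear functions with $\Psi_i(a_{i'})=\delta_{ii'}$, and put
\[
|k|=\sum_i\Psi_i(k),\qquad \Bx=\{k\in N\mid \Psi_i(k)<1\text{ for all }i\}.
\]
Let $a_{m+1},\dots,a_n$ be the non-zero elements of $\Bx$ which are not a sum of two non-zero lattice points of one cone. By induction on $|k|$,
\begin{equation}\label{eq:gen}
\text{every $k\in N$ is a sum of vectors $a_j$ from the smallest cone containing $k$.}
\end{equation}
Throughout, the indices run over $1\le i\le m$, $m<b\le n$, $1\le j\le n$ and $1\le c\le r:=m-d$.

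\begin{assumption}\label{ass:nef}
The function $|\cdot|$ is convex, and $|a_b|\le1$ for all $b$.
\end{assumption}

This is the positivity condition $\rho\in\mathcal K^e$ of \cite{MR}, written out.

Let $H=H^*_{orb}(\cX,\C)$, graded by half the usual degree. By \cite{BCS}, $H$ is the quotient of the ring $\bigoplus_{k\in N}\C\one_k$, where $\deg\one_k=|k|$ and
\begin{equation}\label{eq:BCS}
\one_k\one_{k'}=\begin{cases}\one_{k+k'}&\text{if $k,k'$ lie in a common cone,}\\0&\text{otherwise,}\end{cases}
\end{equation}
by the ideal generated by the elements $\sum_i\xi(a_i)\one_{a_i}$ with $\xi$ linear. For $v\in\Bx$ the class $\one_v$ is the unit of the corresponding sector, and $\oD_i:=\one_{a_i}$ is the class of a toric divisor. We set $\oD_b=0$.

A piecewise linear function $\psi$ has the class $[\psi]=\sum_j\psi(a_j)\oD_j$. As in \cite[\S4.1]{MR}, fix a basis $p_1,\dots,p_r$ of $\Pic(X)$ consisting of nef classes such that $c_1(\cX)=\sum\rho_cp_c$ with $\rho_c\ge0$. A basis of a subgroup of finite index will do equally well. Write $p_c=[\varphi_c]$ with $\varphi_c$ convex and integral on $N$, and let $\varphi=(\varphi_1,\dots,\varphi_r)$. Every piecewise linear function is uniquely of the form $\xi+\sum\kappa_c\varphi_c$ with $\xi$ linear. Since $\sum p_c$ is ample, $\sum\varphi_c$ is strictly convex. Hence
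\begin{equation}\label{eq:convex}
\varphi(k)+\varphi(k')-\varphi(k+k')\in\N^r\quad\text{vanishes if and only if $k,k'$ lie in a common cone.}
\end{equation}

\section{The Landau-Ginzburg model}\label{sec:LG}

\subsection{The logarithmic Brieskorn lattice}
Let $\chi=(q_1,\dots,q_r,t_{m+1},\dots,t_n)$ be coordinates on $\C^{n-d}$ and let $D=\{q_1\cdots q_r=0\}$. Put $\p_b=\p/\p t_b$, and $t_i=1$ for $i\le m$. Denote by $y^k$, $k\in N$, the characters of the torus $\Hom(N,\C^*)$, and set
\[
w_k=q^{\varphi(k)}y^k,\qquad A=\bigoplus_{k\in N}\C[\chi]\,w_k,\qquad F=\sum_jt_jw_{a_j}.
\]
By \eqref{eq:convex}, $A$ is a ring. The function $-F$ is the Landau-Ginzburg model \cite[(4.2)]{MR}. The splitting chosen there only rescales $y$ by monomials in $\chi$, which does not change the form $dy/y$.

For $\psi=\xi+\sum\kappa_c\varphi_c$ define a vector field $\p_\psi=\sum\kappa_cq_c\p_{q_c}$ and a derivation $\delta_\psi=\delta_\xi+\p_\psi$ of $A$, where $\delta_\xi y^k=\xi(k)y^k$. By a \emph{monomial} we mean an element $x=q^\alpha w_k$ with $\alpha\in\N^r$. It is an eigenvector of $\delta_\psi$, and we denote the eigenvalue by $\psi(x)$. Thus $\psi(w_k)=\psi(k)$. Put
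\[
G=A[z]\Big/\sum_{\xi\text{ linear}}(z\delta_\xi+\delta_\xi F)A[z].
\]
Over the torus $(\C^*)^{n-d}$ this is the top cohomology of the relative de Rham complex with differential $zd+dF\wedge$, that is, the Fourier-Laplace transformed Brieskorn lattice. It carries the flat Gau\ss-Manin connection
\[
z\nabla_Y[f]=[zY(f)+Y(F)f],\qquad z^2\nabla_{\p_z}[f]=[z^2\p_zf-Ff],
\]
where $Y$ is a vector field in $\chi$ which is logarithmic along $D$. So $G$ is a module over $R=\C[\chi,z]\langle zq_c\p_{q_c},z\p_b\rangle$ and over $R\langle z^2\p_z\rangle$. For a monomial $x$ we have
\begin{equation}\label{eq:GM}
z\nabla_{\p_\psi}[x]=z\psi(x)[x]+\sum_j\psi(a_j)t_j[w_{a_j}x],\qquad z\nabla_{\p_b}[x]=[w_{a_b}x].
\end{equation}

We assign the degrees
\begin{equation}\label{eq:deg}
\deg z=1,\qquad\deg q_c=\rho_c\ge0,\qquad\deg t_b=1-|a_b|\ge0,
\end{equation}
and put $E_0=\sum\rho_cq_c\p_{q_c}+\sum(1-|a_b|)t_b\p_b$. Formula \eqref{eq:GM} with $\psi=|\cdot|$ shows that $\Gr=\nabla_{z\p_z}+\nabla_{E_0}$ is the grading operator with $\Gr[w_k]=|k|\,[w_k]$.

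In \cite{MR} the extension across $D$ is defined by differential operators. For $u\in\N^n$ let
\[
\sD_i=z\p_{\Psi_i}-\sum_b\Psi_i(a_b)\,t_bz\p_b,\qquad
\p^u=\prod_b(z\p_b)^{u_b}\prod_i\prod_{\nu=0}^{u_i-1}(\sD_i-\nu z).
\]
For $l$ in $\LL=\{l\in\Z^n\mid\sum l_ja_j=0\}$ put $p(l)=\sum l_j\varphi(a_j)$ and $\Box_l=q^{p(l)_+}\p^{l_-}-q^{p(l)_-}\p^{l_+}$, where the subscripts denote positive and negative parts. The module of \cite[Definition 4.9]{MR} is the quotient $G'$ of $R\langle z^2\p_z\rangle$ by the left ideal generated by $z^2\p_z+zE_0$ and the $\Box_l$. (We write the factors $z\p_b$ on the left, as the identity in the proof of \cite[Lemma 4.7]{MR} requires.)

\begin{prop}\label{prop:cyclic}
We have $G=R\cdot[1]$, and $1\mapsto[1]$ defines an isomorphism $G'\to G$.
\end{prop}

\begin{proof}
Put $x_{\alpha,u}=q^\alpha\prod_jw_{a_j}^{u_j}$. By \eqref{eq:gen} every monomial has this form. For a monomial $x$ let $B_i(x)=\sD_i-z\Psi_i(x)$ and $B_b(x)=z\p_b$. Then
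\begin{equation}\label{eq:rec}
[w_{a_j}x]=B_j(x)[x],\qquad q^\alpha\p^{u+e_j}=B_j(x_{\alpha,u})\,q^\alpha\p^u.
\end{equation}
The first identity is \eqref{eq:GM}. The second follows from $z\p_b\,\sD_i=(\sD_i-z\Psi_i(a_b))z\p_b$ and $q^\alpha\sD_i=(\sD_i-z\Psi_i(q^\alpha))q^\alpha$. Hence $q^\alpha\p^u[1]=[x_{\alpha,u}]$. This gives $G=R\cdot[1]$ and $\Box_l[1]=0$. As $\Gr[1]=0$, the map $G'\to G$ is well defined.

If $x_{\alpha,u}=x_{\alpha',u'}$, then $l=u'-u$ lies in $\LL$ and $p(l)=\alpha-\alpha'$. So $(\alpha,u)$ and $(\alpha',u')$ arise from $(p(l)_+,l_-)$ and $(p(l)_-,l_+)$ by adding the same element of $\N^r\times\N^n$. By \eqref{eq:rec}, $q^\alpha\p^u-q^{\alpha'}\p^{u'}\in R\,\Box_l$. Therefore $x_{\alpha,u}\mapsto q^\alpha\p^u$ defines a $\C[\chi,z]$-linear map $\omega:A[z]\to G'$ with $\omega(w_{a_j}x)=B_j(x)\omega(x)$. Its image is stable under the $\sD_i$ and the $z\p_b$, so it equals $R\cdot1=G'$. For linear $\xi$ we have $\sum_j\xi(a_j)t_jB_j(x)=-z\xi(x)$, so $\omega$ factors through $G$. We have found a surjective right inverse of $G'\to G$.
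\end{proof}

\subsection{Generators}
Fix $\cB\subset N$ such that the classes $\one_k$, $k\in\cB$, form a basis of $H$. Filter $A$ by the submodules $\bigoplus_{|k|\le s}\C[\chi]w_k$, where $s$ runs through a discrete set of non-negative rational numbers. By Assumption \ref{ass:nef} this is a filtration of rings, and the $\delta_\xi F$ lie in its step $s=1$. Let $\oA$ be the quotient of $\gr A$ by the ideal generated by their classes in $\gr_1A$.

\begin{lem}\label{lem:gen}
After inverting a polynomial in $\chi$ which does not vanish at $0$, the $w_k$ with $k\in\cB$ generate $\oA$ over $\C[\chi]$ and $G$ over $\C[\chi,z]$.
\end{lem}

\begin{proof}
By \eqref{eq:BCS} and \eqref{eq:convex}, the fibre of $\oA$ at $\chi=0$ is $H$. Each graded piece $\oA_s$ is a finite $\C[\chi]$-module. By Nakayama's lemma, after one localization the chosen elements generate the finitely many $\oA_s$ with $s\le d+1$. In particular $\oA_s=0$ for $d<s\le d+1$. By \eqref{eq:gen} the algebra $\oA$ is generated by the $w_{a_j}$, which have degree at most $1$. Hence $\oA_s=0$ for all $s>d$, and the first claim follows.

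Consequently every $w_k$ is a linear combination of the chosen elements, of elements $w_{k'}$ with $|k'|<|k|$, and of products $(\delta_\xi F)w_{k'}$ with $|k'|=|k|-1$. In $G$ such a product equals $-z\xi(k')w_{k'}$. The second claim follows by induction on $|k|$.
\end{proof}

\subsection{Frobenius structures}
We now describe the remaining data of the $B$-model. From here on $U$ is a small polydisc around $\chi=0$, which we shrink when necessary, and $G^{an}$ is the analytic sheaf on $\C_z\times U$ defined by $G$.

For generic $\chi$ the Laurent polynomial $F$ is convenient and non-degenerate. Over the Zariski open set of such $\chi$, the Brieskorn lattice comes with its duality pairing $P$ between the fibres at $z$ and $-z$, see \cite{DS,RS}. We only use that $P$ is non-zero, flat, and takes values in $z^d\cO$.

The operators $zq_c\p_{q_c}$ act on $G/(\chi)G$. Let $H_B$ be the smallest $\C$-subspace which is stable under them and contains the $[w_v]$, $v\in\Bx$.

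\begin{defn}\label{def:ext}
A \emph{canonical extension} is a vector bundle $\widehat G$ on $\PP^1_z\times U$ which extends $G^{an}$, restricts to $\cO_{\PP^1}\otimes H_B$ over $\chi=0$, and on which $\nabla$ has, away from $z=0$, logarithmic poles along $z=\infty$ and $D$.
\end{defn}

\begin{rem}
These are the conditions of \cite[Proposition 4.32]{MR}. The fibre over $\chi=0$ is trivialized in the proof of \cite[Lemma 4.24]{MR} by a basis of products of the operators $zq_c\p_{q_c}$ and $z\p_b$. By \eqref{eq:gen} and \eqref{eq:rec}, $H_B$ is spanned by such products. We have specified which ones to take, because all of them together may span an infinite-dimensional space. For $\PP(1,1,2)$, formula \eqref{eq:const} and Proposition \ref{prop:iso} below show that $(z\p_4)^{2\nu+1}[1]$ is a non-zero multiple of $z^{2\nu}[w_{a_4}]$ modulo $\chi$.
\end{rem}

A \emph{logarithmic Frobenius manifold} \cite{Rei} is a manifold $M$ with a normal crossing divisor and a Frobenius structure on the complement, such that the product $\circ$, the unit, the Euler field $E$ and the metric $g$ extend to the logarithmic tangent bundle $T_M(\log)$, with $g$ non-degenerate. Let $\nabla^g$ be the Levi-Civita connection. The endomorphism $\mu=\id-\nabla^gE$ is $\nabla^g$-flat. In our situation $\mathrm{Lie}_Eg=(2-d)g$, and the \emph{structure connection} is the pull-back of $T_M(\log)$ to $\PP^1_z\times M$ with
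\begin{equation}\label{eq:str}
\nabla_Y=\nabla^g_Y+\frac1zY\circ,\qquad\nabla_{z\p_z}=z\p_z-\frac1zE\circ{}+\mu,
\end{equation}
and with the flat pairing $z^dg(\alpha(z),\beta(-z))$. It is a log-trTLEP$(d)$-structure in the sense of \cite[Definition 1.8]{Rei}. We take the sign of $z$ from \cite{Ir1}.

\begin{defn}\label{def:frobB}
A \emph{logarithmic Frobenius manifold of the Landau-Ginzburg model} is a germ of a logarithmic Frobenius manifold $M=(U\times\C^\ell,0)$ with divisor $D\times\C^\ell$, together with an isomorphism from $(\widehat G,\nabla,P)$ to the restriction of its structure connection to $U\times\{0\}$ which takes $[1]$ to the unit.
\end{defn}

The Frobenius manifold of \cite[Theorem 4.36]{MR} is by construction of this kind. We do not assume existence or uniqueness in Definitions \ref{def:ext} and \ref{def:frobB}. Both will be proved in Section \ref{sec:mirror}.

\section{Orbifold quantum cohomology}\label{sec:QC}

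We recall standard facts from \cite[\S2]{Ir1}. Write $H=H^2(X,\C)\oplus H'$, where $H'$ is the sum of the twisted sectors and of the other cohomology groups of $X$. Write a point of $H$ as $\sum p_c\log Q_c+\tau'$ with $\tau'\in H'$. By the divisor equation the big quantum product is a power series in $(Q,\tau')$, and its constant term is the orbifold cup product. As in \cite[Assumption 5.1]{MR}, we take this series to be convergent. (This is known to hold by \cite{CCIT2}.)

The germ $V=(\C^r\times H',0)$ is then a logarithmic Frobenius manifold with divisor $\{Q_1\cdots Q_r=0\}$. We have $T_V(\log)=H\otimes\cO_V$, the metric is the orbifold Poincar\'e pairing, $\mu\one_k=|k|\one_k$, and $E=c_1(\cX)+(1-\mu)\tau'$. In the directions tangent to $V$, the structure connection has the fundamental solution
\begin{equation}\label{eq:L}
L=S(Q,\tau',z)\,Q^{-p/z},\qquad Q^{-p/z}=\exp\Bigl(-\sum p_c\log Q_c/z\Bigr),
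\end{equation}
defined by descendant invariants \cite[Proposition 2.4]{Ir1}. Here $S$ is holomorphic and invertible on $\C^*_z\times V$, its Taylor coefficients in $(Q,\tau')$ are polynomials in $z^{-1}$, and $S(0,0,z)=\id$. The $J$-function is $L^{-1}1$.

\section{Mirror correspondence}\label{sec:mirror}

\subsection{Hypergeometric series}
For a nilpotent class $x\in H$ and $s\in\Q$, define $\gamma_s(x)\in H[z^{\pm1}]$ by
\[
\gamma_s(x)=1\quad(-1<s\le0),\qquad\gamma_{s-1}(x)=(x+sz)\gamma_s(x).
\]
For $k\in N$ let $\K_k$ be the set of $l\in\Q^m\times\Z^{n-m}$ such that $\sum l_ja_j=-k$ and the $a_i$ with $l_i\notin\Z$ lie in one cone. For such $l$ the vector $v(l)=\sum(\lceil l_j\rceil-l_j)a_j$ belongs to $\Bx$. Put
\[
T_l=\one_{v(l)}\prod_j\gamma_{l_j}(\oD_j),\qquad
\chi^l=q^{\varphi(k)+\sum l_j\varphi(a_j)}\prod_bt_b^{l_b},\qquad
I_k=q^{p/z}\sum_{l\in\K_k}\chi^lT_l.
\]
The series $I_0$ is the $I$-function of $\cX$. Part (3) of the next lemma is due to Iritani \cite[Lemma 4.2]{Ir1}.

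\begin{lem}\label{lem:I}\leavevmode
\begin{enumerate}
\item The series $q^{-p/z}I_k$ lies in $H[z^{\pm1}][[\chi]]$. Its constant term lies in $\one_k+zH[z]$, and equals $\one_k$ if $k\in\Bx$.
\item The assignment $[w_k]\mapsto I_k$ defines an $R$-linear map $\Phi:G\to q^{p/z}H[z^{\pm1}][[\chi]]$.
\item We have $q^{-p/z}I_0=1+\tau_+(\chi)/z+O(z^{-2})$, where $\tau_+$ is convergent, homogeneous of degree $1$, and $\tau_+(0)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The exponent of $q$ in $\chi^l$ equals $\varphi(k)+\sum\lceil l_j\rceil\varphi(a_j)-\varphi(v(l))$, so it is integral. If $l_j$ is a negative integer, then $T_l$ contains the factor $\oD_j$. Hence, if $T_l\ne0$, all $l_b$ are non-negative, and by \eqref{eq:BCS} the $a_i$ with $l_i\notin\N$ lie in one maximal cone. Subtracting a linear function from $\varphi_c$ does not change the exponent of $q_c$. We may thus assume that $\varphi_c$ vanishes on this cone and is non-negative, and then the exponent is visibly non-negative.

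For fixed $k$, the exponents of $\chi^l$ determine the $l_b$ and all sums $\sum l_j\psi(a_j)$ with $\psi$ piecewise linear. Hence they determine $l$. The constant term therefore comes from $l_i=-\Psi_i(k)$, $l_b=0$ alone. It equals
\begin{equation}\label{eq:const}
\one_{v(l)}\prod_i\prod_{\nu=1}^{\lfloor\Psi_i(k)\rfloor}\bigl(\oD_i-(\Psi_i(k)-\nu)z\bigr),
\end{equation}
which has the stated properties.

(2) Define $\Phi$ on $A[z]$ by $\C[\chi,z]$-linearity. Since $\K_{k+a_j}=\K_k-e_j$ and $T_{l-e_j}=(\oD_j+l_jz)T_l$, we have
\[
\Phi(t_jw_{a_j}w_k)=q^{p/z}\sum_{l\in\K_k}(\oD_j+l_jz)\chi^lT_l.
\]
For $j=b$ this says $\Phi(w_{a_b}w_k)=z\p_bI_k$. It also shows that $\Phi((z\delta_\psi+\delta_\psi F)w_k)$ is obtained from $I_k$ by multiplying the $l$-th term by $[\psi]+z\psi(k)+z\sum l_j\psi(a_j)$. For linear $\psi$ this factor is zero, so $\Phi$ descends to $G$. For $\psi=\varphi_c$ the result is $zq_c\p_{q_c}I_k$. By \eqref{eq:GM} and the Leibniz rule, $\Phi$ is $R$-linear.

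(3) Let $l\in\K_0$ with $T_l\neq0$. Then $\deg\chi^l=\sum l_j$ and $\deg T_l=|v(l)|-\sum\lceil l_j\rceil=-\sum l_j$. So $q^{-p/z}I_0$ is homogeneous of degree $0$, and $\sum l_j\ge0$ by (1) and \eqref{eq:deg}. Thus no positive power of $z$ occurs. The power $z^0$ can occur only if $\sum l_j=0$ and $T_l$ has a component along $1\in H$. The latter forces $l\in\N^n$, so $l=0$.

Finally let $\|l\|=\sum|l_j|\ge1$ and $|z|=1$. Stirling's formula gives a constant $C$ with
\[
\|T_l\|\le C^{\|l\|}\prod_j|l_j|^{-l_j}\le(Ce^n)^{\|l\|}\,\|l\|^{-\sum l_j}\le(Ce^n)^{\|l\|}.
\]
Since $l$ is a linear function of the exponents of $\chi^l$, the series converges for small $\chi$.
\end{proof}

The \emph{mirror map} is $\tau=\sum p_c\log q_c+\tau_+$. It defines a holomorphic map $U\to V$ under which each $Q_c$ becomes $q_c$ times a unit. By Lemma \ref{lem:I}(3), the non-equivariant limit of the main theorem of \cite{CCIT1} takes the following form, which is the one used in \cite{MR}.

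\begin{thm}[Coates, Corti, Iritani, Tseng]\label{thm:IJ}
Under Assumption \ref{ass:nef} we have $I_0(\chi,z)=L(\tau(\chi),z)^{-1}1$.
\end{thm}

\subsection{Comparison of the connections}
Let $\cH=H\otimes\cO_{\PP^1\times U}$ be the pull-back by $\tau$ of the structure connection of $V$, and let $P_\cH$ be its pairing. From now on $L$ denotes the pull-back of \eqref{eq:L}. It again has the form $S(\chi,z)q^{-p/z}$, with $S$ holomorphic and invertible on $\C^*_z\times U$ and $S(0,z)=\id$. Homogeneity of $\tau_+$ means that $d\tau(E_0)=E$. Hence on $\cH$ we have
\[
\Gr:=\nabla_{z\p_z}+\nabla_{E_0}=z\p_z+E_0+\mu.
\]

\begin{prop}\label{prop:iso}
The map $\theta=L\Phi$ is an isomorphism $G^{an}\to\cH|_{\C_z\times U}$ which is compatible with the connections. It satisfies $\theta[1]=1$, and at $\chi=0$ it maps $H_B$ onto $H$.
\end{prop}

\begin{proof}
For $\mathsf P\in R$, Lemma \ref{lem:I}(2) and Theorem \ref{thm:IJ} give
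\[
\theta(\mathsf P[1])=L\,\mathsf P\,L^{-1}1=\mathsf P(\nabla)\,1.
\]
Since $G=R\cdot[1]$, the map $\theta$ takes values in sections which are holomorphic on $\C_z\times U$, and it is $R$-linear. On both sides $\Gr$ kills the section $1$, and its commutator with $\mathsf P$ is the element $[z\p_z+E_0,\mathsf P]$ of $R$. So $\theta$ commutes with $\Gr$, and hence with the whole connection.

In particular $\theta[w_k]$ is homogeneous of degree $|k|$. The determinant of $(\theta[w_k])_{k\in\cB}$ with respect to $(\one_k)_{k\in\cB}$ has therefore degree $0$, and by \eqref{eq:deg} it does not depend on $z$. By Lemma \ref{lem:I}(1) it equals $1$ at $\chi=z=0$. So for small $U$ the composition
\[
\cO^{\cB}_{\C\times U}\longrightarrow G^{an}\overset{\theta}{\longrightarrow}\cH|_{\C\times U}
\]
is an isomorphism. The first arrow is surjective by Lemma \ref{lem:gen}, hence both arrows are isomorphisms.

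At $\chi=0$ we have $\theta[w_v]=\one_v$ for $v\in\Bx$, and $zq_c\p_{q_c}$ acts on $\cH$ as multiplication by $p_c$. The $\one_v$ generate $H$ over $\C[p_1,\dots,p_r]$, so $\theta(H_B)=H$.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $D'\supset D$ be a proper analytic subset of $U$. Every flat holomorphic endomorphism $\Xi$ of $\cH$ over $\C_z\times(U\setminus D')$ is multiplication by a constant.
\end{lem}

\begin{proof}
The preimage of $U\setminus D'$ in the universal cover of $U\setminus D$ is connected, and on it $L^{-1}\Xi L$ is a function $C(z)$ of $z\in\C^*$ alone. As $\Xi$ is single-valued, $C(z)$ commutes with the unipotent operators $e^{2\pi\sqrt{-1}p_c/z}$, and hence with the $p_c$. So $\Xi=SCS^{-1}$ extends to $\C^*\times U$. It then extends to $\C\times U$ by Hartogs' theorem, because $\{0\}\times D'$ has codimension at least two.

Since $\Xi$ commutes with $\Gr$, the section $\Xi(1)$ is homogeneous of degree $0$. The degree $0$ part of $H$ is $\C\cdot1$, so \eqref{eq:deg} gives $\Xi(1)=f(\chi)\cdot1$ for some function $f$. By Propositions \ref{prop:cyclic} and \ref{prop:iso}, the sections $\mathsf P(\nabla)1$ with $\mathsf P\in R$ generate $\cH|_{\C\times U}$. Modulo $z$ the operators $\mathsf P(\nabla)$ commute with $f$, so $\Xi|_{z=0}=f\cdot\id$. The trace of a flat endomorphism is constant, hence $f$ is constant. Now $\Xi-f$ is flat and kills $1$, so it vanishes.
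\end{proof}

\begin{prop}\label{prop:tlep}
There is a unique canonical extension $\widehat G$. After multiplication of $P$ by a non-zero constant, $\theta$ extends to an isomorphism of log-trTLEP$(d)$-structures $(\widehat G,\nabla,P)\to(\cH,\nabla,P_\cH)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:iso}, $\theta$ makes $\cH$ a canonical extension. Let $\widehat G$ be any canonical extension, and trivialize $\mathcal Hom(\widehat G,\cH)$ near $(z,\chi)=(\infty,0)$. Flatness of $\theta$ along the vector field $\vartheta=\sum q_c\p_{q_c}+\sum t_b\p_b$ reads $\vartheta\theta+\Omega\theta=0$, with $\Omega$ holomorphic at $z=\infty$. For the Taylor components of order $\nu$ in $\chi$ this means
\[
(\nu+\Omega_0)\theta_\nu=-\sum_{\nu'<\nu}\Omega_{\nu-\nu'}\theta_{\nu'}.
\]
For $z\ne\infty$ the matrix $\Omega_0$ is conjugate to $\mathrm{ad}(\sum p_c/z)$, so it is nilpotent, also at $z=\infty$. Since $\theta(H_B)=H$, the term $\theta_0$ is holomorphic at $z=\infty$. By induction so are all $\theta_\nu$, and hence so is $\theta$. The same argument applies to $\theta^{-1}$. Thus $\theta$ identifies $\widehat G$ with $\cH$.

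Where $P$ is defined, write $P(\alpha,\beta)=P_\cH(\Xi\theta\alpha,\theta\beta)$. This defines a non-zero flat endomorphism $\Xi$, which is holomorphic along $z=0$ because $P$ takes values in $z^d\cO$. By Lemma \ref{lem:rigid} it is a constant. In particular $P$ extends non-degenerately over $D$ and over $z=\infty$.
\end{proof}

We normalize $P$ so that this constant is $1$. The same normalization is needed in \cite[Lemma 4.28]{MR}.

\subsection{Comparison of the Frobenius manifolds}

\begin{thm}[{\cite[Theorem 6.6]{MR}}]\label{thm:main}
Let $\cX$ be a projective toric orbifold satisfying Assumption \ref{ass:nef}. A logarithmic Frobenius manifold $M$ of its Landau-Ginzburg model exists. For any such $M$ there is a unique isomorphism of germs of logarithmic Frobenius manifolds
\[
\Mir:M\longrightarrow V
\]
onto the big orbifold quantum cohomology which restricts to the mirror map $\tau$ on $U$. Along $U$ it induces the isomorphism $\theta$ of log-trTLEP$(d)$-structures.
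\end{thm}

\begin{proof}
Let $s=(s_1,\dots,s_\ell)$ be the coordinates on $\C^\ell$. If $h(\chi,s)$ is holomorphic with values in $H$ and $h(\chi,0)=0$, then $\tau+h$ defines a map $U\times\C^\ell\to V$ under which each $Q_c$ becomes $q_c$ times a unit. Its Jacobian matrix at $0$ is block triangular, and it is an isomorphism of germs with divisors as soon as its logarithmic differential at $0$ is invertible.

\emph{Existence.} We have $d\tau(Y)=z\nabla_Y1$. At $0$ this map sends $q_c\p_{q_c}$ to $p_c$ and $\p_b$ to $\theta[w_{a_b}]=\one_{a_b}$. These classes are linearly independent. Take for $h$ a linear isomorphism from $\C^\ell$ onto a complement of their span. By Proposition \ref{prop:tlep}, the pull-back of $V$ under $\tau+h$ satisfies Definition \ref{def:frobB}.

\emph{Construction of $\Mir$.} Let $M$ be arbitrary. By Proposition \ref{prop:tlep} its structure connection is identified with $\cH$ along $U$. An isomorphism of trivial bundles on $\PP^1$ does not depend on $z$. So we obtain $T_M(\log)|_U=H\otimes\cO_U$, compatibly with the metric, the unit and each term of \eqref{eq:str}. Parallel transport in the directions $s$ extends this to a $\nabla^g$-flat trivialization $\eta:T_M(\log)\to H\otimes\cO_M$.

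As $\nabla^g$ is torsion-free, $\eta$ is a closed $H$-valued logarithmic one-form. Its restriction to $U$ is $d\tau$, as one sees by applying $Y\circ$ to the unit. Integrating $\eta$ in the directions $s$ gives $\eta=d(\tau+h)$ with $h$ as above. We put $\Mir=\tau+h$. This is an isomorphism of germs. It preserves the metric, the unit and $\mu$, since these are flat and are preserved along $U$. It preserves $E$ as well, since it does so along $U$ and $\nabla^gE=\id-\mu$.

\emph{The products agree.} In the trivialization $\eta$, let $C_Y$ and $C'_Y$ be multiplication by $Y$ for the product of $M$ and for the product pulled back from $V$. By potentiality, $C$ and $C'$ are closed $\End(H)$-valued logarithmic one-forms. Let $Y$ run through the fields $q_c\p_{q_c}$ and $\p_b$, and let $Y'$ run through the fields $\p_{s_1},\dots,\p_{s_\ell}$. Since $R\cdot1$ generates $\cH$ at $z=0$, there are polynomials $\Pi_k$, $k\in\cB$, in the commuting operators $C_Y$ such that the sections $\Pi_k(C)1$ form a frame near $0$.

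Suppose that $C_Y\equiv C'_Y$ modulo $(s)^\nu$ for all $Y$. This holds for $\nu=1$. Modulo $(s)^\nu$ we then have
\[
C_{Y'}\Pi_k(C)1=\Pi_k(C)\eta(Y')\equiv\Pi_k(C')\eta(Y')=C'_{Y'}\Pi_k(C')1\equiv C'_{Y'}\Pi_k(C)1,
\]
so $C_{Y'}\equiv C'_{Y'}$. Closedness gives $Y'(C_Y-C'_Y)=Y(C_{Y'}-C'_{Y'})\equiv0$ modulo $(s)^\nu$. Hence $C_Y\equiv C'_Y$ modulo $(s)^{\nu+1}$. By induction $C=C'$.

\emph{Uniqueness.} Consider any isomorphism which restricts to $\tau$. Along $U$ its differential is an algebra homomorphism which agrees with $\eta$ on the generators $Y$, so it equals $\eta$ there. Being flat, it equals $\eta$ everywhere. Hence the isomorphism is $\Mir$.
\end{proof}

\section{Crepant resolutions and $tt^*$-geometry}\label{sec:tt}

For $\chi\notin D$ the Newton polytope of $F$ is $\Delta=\{|\cdot|\le1\}$. Recall that $F$ is \emph{non-degenerate} if for no proper face $\Gamma$ of $\Delta$ the sum $F_\Gamma$ of the terms with exponent in $\Gamma$ has a critical point on the torus. For pure and polarized TERP-structures and their relation to $tt^*$-geometry we refer to \cite{Her}. Like \cite{MR}, we quote the following theorem of Sabbah \cite[Theorem 4.10]{Sab}, see also \cite{RS}: the Brieskorn lattices of a family of non-degenerate Laurent polynomials, with a fixed Newton polytope containing $0$ in its interior, form a variation of pure and polarized TERP-structures.

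\begin{lem}\label{lem:nondeg}
If $U$ is small, then $F$ is non-degenerate for all $\chi\in U\setminus D$.
\end{lem}

\begin{proof}
Suppose that $y_0$ is a critical point of $F_\Gamma$. Send $w_k$ to its value at $(\chi,y_0)$ if $k$ lies in the cone over $\Gamma$, and to $0$ otherwise. Two points $k,k'$ lie in this cone if and only if $k+k'$ does and $|k+k'|=|k|+|k'|$. So we obtain a ring homomorphism $\gr A\to\C$, and it factors through $\oA$ because $y_0$ is critical. It is non-zero in arbitrarily high degrees, which contradicts Lemma \ref{lem:gen}.
\end{proof}

Now let $-K_X$ be nef, let the $a_i$ be primitive, and let $Z\to X$ be a projective crepant toric resolution. Crepancy means that $|\cdot|$ equals $1$ on the ray generators of $Z$. Every lattice point is a sum of such generators from one cone of $\Sigma$. Hence $|\cdot|$ is integral on $N$, and the ray generators of $Z$ are exactly $a_1,\dots,a_n$. So both $\cX$ and $Z$ satisfy Assumption \ref{ass:nef}, with the same vectors $a_j$.

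The global K\"ahler moduli space $\cM$ of \cite[\S7]{MR} is a toric variety covered by the two coordinate spaces $\C^{n-d}$ belonging to $\cX$ and $Z$. The classes $p_c$ for $Z$ are chosen there so that both charts have the same open torus, a finite cover of $\Hom(\LL,\C^*)$. We distinguish the two charts by subscripts.

\begin{thm}[{\cite[Theorems 7.3 and 7.10]{MR}}]
There is a variation of pure and polarized TERP-structures on a Zariski open subset of $\cM$ containing $U_\cX\setminus D_\cX$ and $U_Z\setminus D_Z$. On these two sets it is isomorphic, as a connection with pairing, to the quantum connection of $\cX$ and of $Z$ respectively, pulled back by the mirror map.
\end{thm}

\begin{proof}
Both potentials have the form $\sum\lambda_jy^{a_j}$. On the common torus their coefficient vectors $\lambda$ have the same image in $\Hom(\LL,\C^*)$, so the potentials differ by a rescaling of $y$. They therefore define a single family. Sabbah's theorem applies on its non-degenerate locus, which contains both sets by Lemma \ref{lem:nondeg}. By Proposition \ref{prop:tlep}, constant multiples of $\theta_\cX$ and $\theta_Z$ are the required isomorphisms.
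\end{proof}

\begin{thebibliography}{CCIT20}

\bibitem[BCS05]{BCS} L.~A. Borisov, L.~Chen and G.~G. Smith, \emph{The orbifold Chow ring of toric Deligne-Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005), 193--215.

\bibitem[BH13]{BH} L.~A. Borisov and R.~P. Horja, \emph{On the better behaved version of the GKZ hypergeometric system}, Math. Ann. \textbf{357} (2013), 585--603.

\bibitem[CCIT15]{CCIT1} T.~Coates, A.~Corti, H.~Iritani and H.-H. Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. \textbf{151} (2015), 1878--1912.

\bibitem[CCIT20]{CCIT2} T.~Coates, A.~Corti, H.~Iritani and H.-H. Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. \textbf{114} (2020), 41--115.

\bibitem[CI18]{CI} T.~Coates and H.~Iritani, \emph{Gromov-Witten invariants of local $\PP^2$ and modular forms}, arXiv:1804.03292.

\bibitem[DM13]{DM} A.~Douai and E.~Mann, \emph{The small quantum cohomology of a weighted projective space, a mirror $D$-module and their classical limits}, Geom. Dedicata \textbf{164} (2013), 187--226.

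\bibitem[DS03]{DS} A.~Douai and C.~Sabbah, \emph{Gauss-Manin systems, Brieskorn lattices and Frobenius structures I}, Ann. Inst. Fourier \textbf{53} (2003), 1055--1116.

\bibitem[Giv98]{Giv} A.~Givental, \emph{A mirror theorem for toric complete intersections}, Topological field theory, primitive forms and related topics, Progr. Math. \textbf{160}, Birkh\"auser, 1998, 141--175.

\bibitem[Her03]{Her} C.~Hertling, \emph{$tt^*$ geometry, Frobenius manifolds, their connections, and the construction for singularities}, J. Reine Angew. Math. \textbf{555} (2003), 77--161.

\bibitem[HM04]{HM} C.~Hertling and Yu.~Manin, \emph{Unfoldings of meromorphic connections and a construction of Frobenius manifolds}, Frobenius manifolds, Aspects Math. \textbf{E36}, Vieweg, 2004, 113--144.

\bibitem[Iri09]{Ir1} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. \textbf{222} (2009), 1016--1079.

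\bibitem[Iri17]{Ir2} H.~Iritani, \emph{A mirror construction for the big equivariant quantum cohomology of toric manifolds}, Math. Ann. \textbf{368} (2017), 279--316.

\bibitem[Iri20]{Ir3} H.~Iritani, \emph{Global mirrors and discrepant transformations for toric Deligne-Mumford stacks}, SIGMA \textbf{16} (2020), 032.

\bibitem[Iri23]{Ir4} H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem[Kou76]{Kou} A.~G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem[MR16]{MR} E.~Mann and T.~Reichelt, \emph{Logarithmic degenerations of Landau-Ginzburg models for toric orbifolds and global $tt^*$ geometry}, arXiv:1605.08937.

\bibitem[Rei09]{Rei} T.~Reichelt, \emph{A construction of Frobenius manifolds with logarithmic poles and applications}, Comm. Math. Phys. \textbf{287} (2009), 1145--1187.

\bibitem[RS15]{RS} T.~Reichelt and C.~Sevenheck, \emph{Logarithmic Frobenius manifolds, hypergeometric systems and quantum $\mathcal D$-modules}, J. Algebraic Geom. \textbf{24} (2015), 201--281.

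\bibitem[Sab08]{Sab} C.~Sabbah, \emph{Fourier-Laplace transform of a variation of polarized complex Hodge structure}, J. Reine Angew. Math. \textbf{621} (2008), 123--158.

\end{thebibliography}

\end{document}
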